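\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\def\R{\mathbb{R}}
\def\w{\wedge}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title{A short proof of the second variation formula\\for coassociative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Pacini--Raffero formula for the second variation of the volume of a minimal coassociative submanifold in a manifold with a closed $G_2$ structure.
The second fundamental form term is obtained by differentiating the calibration inequality for the 3-form at a point of equality.
No covariant derivative of the $G_2$ structure is needed.
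The same proof yields a formula for arbitrary $G_2$ structures.
\end{abstract}

\section{Introduction}\label{s:intro}
The subject of this note is the Hessian of the volume functional at a coassociative submanifold, in the presence of torsion.
We first recall the known formula, then describe a simpler way to reach it.

\paragraph{The formula.}
Let $\phi$ be a closed $G_2$ structure on $M^7$ and let $\psi=\star\phi$.
The torsion form $\tau$, often denoted $\tau_2$, satisfies $d\psi=\tau\w\phi$.
Let $\Sigma$ be a compact minimal coassociative submanifold.
Pacini and Raffero \cite[Theorem 3.4]{PR} proved that, for any normal variation $Z$,
\[
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}
=\int_\Sigma 2(Z\hk\tau)\w d(Z\hk\phi)+(Z\hk d\tau)\w(Z\hk\phi)+\tau\w\gamma_Z+|\mathcal C_Z|^2\vol_0 .
\]
Here $\gamma_Z$ is built from the second fundamental form and $\mathcal C_Z$ is the derivative of the coassociator; both are defined in Section \ref{s:second}.
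When $\tau=0$ this is McLean's formula \cite{McLean}.

\paragraph{One calibration vs.~two.}
Three of the four terms come from Cartan's formula and the Harvey--Lawson identity for $\psi$.
The difficulty lies in $\tau\w\gamma_Z$, where the Riemannian geometry of $\Sigma$ enters.
In \cite{PR} this term is found by extending $Z$ off $\Sigma$, expanding $\mathcal L_Z\mathcal L_Z\psi$, and rewriting the piece $Z\hk d(Z\hk\phi)$ by means of the Levi-Civita connection.
The resulting terms are then sorted by duality type, using the expression of $\nabla\phi$ in terms of the torsion and the pointwise model of $\psi$.

Our observation is that $\phi$ also satisfies a calibration inequality, $\phi(Z,X,Y)\leq|Z||X||Y|$, and that this can replace the calculation.
The restrictions to $\Sigma$ of $Z\hk\phi$ and $\tau$ single out two orthogonal tangent 2-planes.
On each of them the inequality is an equality at $t=0$, so its two sides have the same $t$-derivative.
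The difference of these two equations is the identity we need: Lemma \ref{l:key}.

This has the following advantages.
\begin{enumerate}[1.]
\item The tensor $\nabla\phi$ never appears. The only equations used are $d\phi=0$ and $d\psi=\tau\w\phi$.
\item The field $Z$ is not extended, and it need only be normal at $t=0$. There is no double Lie derivative to expand: we differentiate a two-term integral once.
\item The only algebraic fact about $G_2$ that we quote is its transitivity on orthonormal pairs. The Harvey--Lawson identity, the minimality criterion and the value of $|\mathcal C_Z|$ are each proved in a few lines.
\end{enumerate}

Section \ref{s:first} contains the linear algebra and the first variation.
Section \ref{s:second} proves the formula, Theorem \ref{thm:secvar}, and then removes the assumption $d\phi=0$.
Section \ref{s:example} illustrates the key step on an example.

\ 

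\noindent\textbf{Earlier work.}
Theorem \ref{thm:secvar} is due to Pacini and Raffero, and theirs is the only proof of it that we know.
We share with them the starting point of comparing the volume with $\int\psi$ through the Harvey--Lawson identity.
This goes back to L\^e and Van\v zura \cite{LV}, who also computed $|\mathcal C_Z|$.
Corollary \ref{cor:first} is in \cite{PR}; see also \cite[Lemma 3.1]{DP}, where it is derived by differentiating $\int\psi$ as we do.
Ball and Madnick \cite{BM} computed the mean curvature of coassociatives for arbitrary $G_2$ structures.
Differentiating a calibration inequality at a point of equality is the idea behind the ``first cousin principle'' of Harvey and Lawson \cite{HL}.
Our contribution is to apply this idea to $\phi$, rather than to the form $\psi$ which calibrates $\Sigma$, along the variation.

\section{First variation formulae}\label{s:first}
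We begin with the pointwise facts.

\paragraph{The linear setting.}
With the conventions of \cite{Bryant,PR}, the model forms on $\R^7$ are
\begin{align*}
\phi&=e^{123}+e^1\w\omega_1+e^2\w\omega_2+e^3\w\omega_3,\\
\psi&=e^{4567}+e^{23}\w\omega_1+e^{31}\w\omega_2+e^{12}\w\omega_3,
\end{align*}
where $\omega_1=e^{45}+e^{67}$, $\omega_2=e^{46}-e^{57}$, $\omega_3=-e^{47}-e^{56}$.
The monomials $e^{i_1\dots i_k}$ have unit norm.
An oriented 4-plane $\pi$ is coassociative if $\psi_{|\pi}=\vol_\pi$.

The group $G_2$ preserves $\phi$, $\psi$ and the metric, and it acts transitively on orthonormal pairs of vectors \cite[Section IV.1]{HL}.
This implies the following classical facts, also due to Harvey and Lawson.

\begin{lem}\label{l:linear}
Let $\pi$ be an oriented $4$-plane in $\R^7$.
\begin{enumerate}[(i)]
\item $\phi(u,v,w)\leq|u||v||w|$ for all $u,v,w\in\R^7$.
\item $|\psi_{|\pi}|^2+|\phi_{|\pi}|^2=1$.
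\item If $\pi$ is coassociative then $\phi_{|\pi}=0$, the map $Z\mapsto(Z\hk\phi)_{|\pi}$ sends $\pi^\perp$ isomorphically onto $\Lambda^2_+(\pi)$, and $|(Z\hk\phi)_{|\pi}|=\sqrt2\,|Z|$ for $Z\in\pi^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may take $u,v$ orthonormal, hence equal to $e_2,e_3$. Then $\phi(u,v,\cdot)=e^1$.

(ii) We may assume $e_2,e_3\perp\pi$. Then $\pi$ is a hyperplane in $\langle e_1,e_4,\dots,e_7\rangle$, where $\psi$ restricts to $e^{4567}$ and $\phi$ to $e^1\w\omega_1$.
Write its unit conormal as $n=c\,e^1+\nu$, with $\nu\in\langle e^4,\dots,e^7\rangle$. Then
\[
|\psi_{|\pi}|=|n\w e^{4567}|=|c|,\qquad |\phi_{|\pi}|=|n\w e^1\w\omega_1|=|\nu|,\qquad c^2+|\nu|^2=1.
\]

(iii) In this case $\nu=0$, so $\pi=\langle e_4,\dots,e_7\rangle$, oriented by $e^{4567}$.
The map sends $e_a$ to $\omega_a$, and these forms are an orthogonal basis of $\Lambda^2_+(\pi)$, each of norm $\sqrt2$.
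\end{proof}

\paragraph{The first variation.}
Let $\phi$ be a closed $G_2$ structure on $M$, with torsion form $\tau$, so that $d\psi=\tau\w\phi$ \cite{Bryant}.
Let $\Sigma$ be a compact oriented 4-manifold without boundary, and $\iota_t:\Sigma\to M$ a smooth family of immersions with $\iota_0$ coassociative.
Write $\Sigma_t$ for the immersed submanifolds, $\vol_t$ for the induced volume forms on $\Sigma$, and $Z_t\coloneqq\partial_t\iota_t$.

For any form $\sigma$ on $M$, the form $\iota_t^*(Z_t\hk\sigma)\coloneqq\sigma(Z_t,\iota_{t*}\,\cdot\,,\dots,\iota_{t*}\,\cdot\,)$ is well defined on $\Sigma$.
Cartan's formula for $\partial_t$ on $\Sigma\times(-\epsilon,\epsilon)$ reads
\begin{equation}\label{eq:cartan}
\partial_t(\iota_t^*\sigma)=d\,\iota_t^*(Z_t\hk\sigma)+\iota_t^*(Z_t\hk d\sigma).
\end{equation}
We shall work with four families of forms on $\Sigma$:
\[
\alpha_t\coloneqq\iota_t^*\phi,\qquad \beta_t\coloneqq\iota_t^*(Z_t\hk\phi),\qquad
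\theta_t\coloneqq\iota_t^*\tau,\qquad \eta_t\coloneqq\iota_t^*(Z_t\hk\tau).
\]
Dropping the subscript means setting $t=0$, and a dot denotes the derivative at $t=0$.
Forms on $M$ are implicitly restricted to $\Sigma$ via $\iota_0$.
By Lemma \ref{l:linear}(iii), $\alpha=0$ and $\beta$ is self-dual. By \eqref{eq:cartan},
\begin{equation}\label{eq:dots}
\dot\alpha=d\beta,\qquad \dot\theta=d\eta+Z\hk d\tau.
\end{equation}

\begin{lem}\label{l:split}
Set $P(t)\coloneqq\int_\Sigma\iota_t^*\psi$. Then
\begin{align}
\Vol(\Sigma_t)&=P(t)+\frac{t^2}{2}\int_\Sigma|\dot\alpha|^2\vol_0+O(t^3),\label{eq:split}\\
P'(t)&=\int_\Sigma\eta_t\w\alpha_t+\theta_t\w\beta_t.\label{eq:flux}
\end{align}
\end{lem}
\begin{proof}
For small $t$, Lemma \ref{l:linear}(ii) gives $\iota_t^*\psi=\sqrt{1-|\alpha_t|^2}\,\vol_t$, the norm being that of the metric induced by $\iota_t$.
Since $\alpha_t=t\dot\alpha+O(t^2)$, this proves \eqref{eq:split}.
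For \eqref{eq:flux}, integrate \eqref{eq:cartan} with $\sigma=\psi$ and use $d\psi=\tau\w\phi$.
\end{proof}

\begin{cor}\label{cor:first}
$\frac{d}{dt}\Vol(\Sigma_t)_{|t=0}=\int_\Sigma\theta\w\beta$. In particular, $\Sigma_0$ is minimal if and only if $\theta$ is anti-self-dual.
\end{cor}
\begin{proof}
The formula follows from Lemma \ref{l:split} and $\alpha=0$.
By Lemma \ref{l:linear}(iii), as $Z$ varies $\beta$ runs through all self-dual forms, including $\theta^+$.
\end{proof}

\section{Second variation formulae}\label{s:second}
From now on $\Sigma_0$ is minimal and $Z=Z_0$ is normal. Nothing is assumed about $Z_t$ for $t\neq0$.

\paragraph{Closed $\mathbf{G_2}$ structures.}
Let us differentiate \eqref{eq:flux} at $t=0$. Using $\alpha=0$ and \eqref{eq:dots},
\[
P''(0)=\int_\Sigma\eta\w\dot\alpha+(d\eta+Z\hk d\tau)\w\beta+\theta\w\dot\beta.
\]
Stokes' theorem gives $\int_\Sigma d\eta\w\beta=\int_\Sigma\eta\w d\beta$. Hence, by \eqref{eq:split},
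\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}
=\int_\Sigma\eta\w(\dot\alpha+d\beta)+(Z\hk d\tau)\w\beta+\theta\w\dot\beta+|\dot\alpha|^2\vol_0.
\end{equation}
It remains to identify $\theta\w\dot\beta$. As in \cite{PR}, set
\[
\gamma_Z(X,Y)\coloneqq\beta(SX,Y)+\beta(X,SY),\qquad\text{where } SX\coloneqq(\nabla_XZ)^\top.
\]

\begin{lem}\label{l:key}
$\theta\w\dot\beta=\theta\w\gamma_Z$.
\end{lem}
\begin{proof}
Fix $p\in\Sigma$ with $Z(p)\neq0$.
Put the 2-form $\beta+\theta$ into normal form at $p$, and separate its self-dual part $\beta$ from its anti-self-dual part $\theta$.
Since $|\beta|=\sqrt2\,|Z|$, we obtain a positive orthonormal basis $v_1,\dots,v_4$ of $T_p\Sigma$ and a number $a$ such that
\[
\beta=|Z|(v^{12}+v^{34}),\qquad \theta=a(v^{12}-v^{34}).
\]
(The sign of $\beta$ can be adjusted by exchanging $v_1$ with $v_2$ and $v_3$ with $v_4$.)

Let $(i,j)$ be $(1,2)$ or $(3,4)$. By Lemma \ref{l:linear}(i),
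\[
\beta_t(v_i,v_j)\leq|Z_t|\,|\iota_{t*}v_i|\,|\iota_{t*}v_j|,
\]
with equality at $t=0$. Both sides are smooth near $t=0$, so their derivatives agree there.
The derivative of $|\iota_{t*}v_i|$ is $\nabla_{v_i}Z\cdot v_i=Sv_i\cdot v_i$. Writing $r$ for the derivative of $|Z_t|$, we find
\[
\dot\beta(v_i,v_j)=r+|Z|(Sv_i\cdot v_i+Sv_j\cdot v_j)=r+\gamma_Z(v_i,v_j).
\]
Thus $\dot\beta-\gamma_Z$ takes the same value on $(v_1,v_2)$ as on $(v_3,v_4)$, so its wedge product with $v^{12}-v^{34}$ is zero.

If instead $Z(p)=0$, then $\gamma_Z=0$ at $p$. Moreover $Z_t(p)=tW+O(t^2)$ in a chart, for some vector $W$.
So $\dot\beta=(W\hk\phi)_{|\Sigma}$ at $p$. This is self-dual by Lemma \ref{l:linear}(iii), hence $\theta\w\dot\beta=0$.
\end{proof}

The last term of \eqref{eq:second} can be expressed via the coassociator
\[
\mathcal C(u_1,\dots,u_4)\coloneqq\sum_k(-1)^k\phi(u_1,\dots,\widehat{u_k},\dots,u_4)\,u_k.
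\]
Given a positive orthonormal basis $v_1,\dots,v_4$ of $T_p\Sigma$, the vector $\mathcal C_Z$ is defined as the covariant derivative of $\mathcal C(\iota_{t*}v_1,\dots,\iota_{t*}v_4)$ at $t=0$.
Since $\alpha=0$, it equals $\sum_k(-1)^k\dot\alpha(v_1,\dots,\widehat{v_k},\dots,v_4)\,v_k$. Therefore $|\mathcal C_Z|=|\dot\alpha|$.

\begin{thm}[Pacini--Raffero]\label{thm:secvar}
Let $\phi$ be a closed $G_2$ structure on $M$, and let $\Sigma_0$ be a compact minimal coassociative submanifold. For every variation whose initial velocity $Z$ is normal,
\[
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}
=\int_\Sigma 2(Z\hk\tau)\w d(Z\hk\phi)+(Z\hk d\tau)\w(Z\hk\phi)+\tau\w\gamma_Z+|\mathcal C_Z|^2\vol_0,
\]
and $|\mathcal C_Z|=|d(Z\hk\phi)_{|\Sigma}|$. If $Z$ is tangent to the moduli space of coassociative submanifolds, then
\[
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}=\int_\Sigma(Z\hk d\tau)\w(Z\hk\phi)+\tau\w\gamma_Z.
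\]
\end{thm}
\begin{proof}
Substitute Lemma \ref{l:key}, $\dot\alpha=d\beta$ and $|\dot\alpha|=|\mathcal C_Z|$ into \eqref{eq:second}.
If $Z$ is the velocity of a family of coassociatives then $\alpha_t\equiv0$ for that family, so $d\beta=0$ and the first and last terms vanish.
\end{proof}

\begin{remark*}
It is also shown in \cite{PR} that $\gamma_Z$ is anti-self-dual. We did not need this, but it is quickly checked.
In an orthonormal eigenbasis of the symmetric map $S$, with eigenvalues $s_i$, one has $(\gamma_Z)_{ij}=(s_i+s_j)\beta_{ij}$.
As $S$ is trace-free, $s_i+s_j$ changes sign when $\{i,j\}$ is replaced by its complement.
\end{remark*}

\paragraph{Arbitrary $\mathbf{G_2}$ structures.}
For any $G_2$ structure, the operator $\sigma\mapsto\star(\sigma\w\phi)$ on 2-forms has eigenvalues $2$ and $-1$ \cite{Bryant}, so it is invertible.
There is thus always a unique 2-form $\tau$ with $d\psi=\tau\w\phi$.
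With this choice of $\tau$, closedness of $\phi$ was used only to obtain $\dot\alpha=d\beta$.
In general \eqref{eq:cartan} gives $\dot\alpha=d\beta+Z\hk d\phi$, while Corollary \ref{cor:first}, equation \eqref{eq:second} and Lemma \ref{l:key} are unchanged.
We have therefore also proved the following.

\begin{cor}
Let $\phi$ be any $G_2$ structure, and define $\tau$ by $d\psi=\tau\w\phi$.
A compact coassociative submanifold $\Sigma_0$ is minimal if and only if $\tau_{|\Sigma}$ is anti-self-dual.
In that case, for $Z$ normal and $\kappa\coloneqq(Z\hk d\phi)_{|\Sigma}$,
\[
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}
=\int_\Sigma(Z\hk\tau)\w(2d\beta+\kappa)+(Z\hk d\tau)\w\beta+\tau\w\gamma_Z+|d\beta+\kappa|^2\vol_0.
\]
\end{cor}

\section{Example: Bryant's solvable group}\label{s:example}
Lemma \ref{l:key} can be seen explicitly in Bryant's closed $G_2$ structure \cite{Bryant}, in the presentation of \cite[Section 5]{PR}.
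There $\phi$ takes the model form in a left-invariant coframe with
\[
(de^1,\dots,de^7)=\left(0,-e^{12},-e^{13},\tfrac12e^{14},\tfrac12e^{15},-\tfrac12e^{16}+e^{25}+e^{34},-\tfrac12e^{17}+e^{24}-e^{35}\right),
\]
and $\tau=3(e^{45}-e^{67})$. Let us move the subgroup tangent to $e_4,\dots,e_7$ by the flow of $Z=e_1$.
This flow multiplies $e^4,e^5$ by $\exp(t/2)$ and $e^6,e^7$ by $\exp(-t/2)$. Hence $S=\frac12\mathrm{diag}(1,1,-1,-1)$ and
\[
\beta_t=\exp(t)\,e^{45}+\exp(-t)\,e^{67},\qquad \dot\beta=e^{45}-e^{67}=\gamma_Z.
\]
Here the two inequalities in the proof of Lemma \ref{l:key} are equalities for all $t$.
On $\Sigma$ we have $d\beta=0$ and $Z\hk d\tau=3\beta$, so the integrand in Theorem \ref{thm:secvar} is $(6-6)\,e^{4567}=0$.
This agrees with the fact that $\vol_t$ is constant.

\end{document}
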